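\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{Multiplicity-Free Holonomy and Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20H15; Secondary: 20C10, 20J06, 20C33}
\begin{abstract}
Szczepa\'nski conjectured that every finite group is the holonomy group of a closed flat manifold whose rational holonomy representation is multiplicity free. We prove this for all symmetric groups, all alternating groups, all general linear groups over finite fields and most special linear groups. We deduce that every symmetric group, and every alternating group of degree at least $10$, is the holonomy group of a Bieberbach group with finite outer automorphism group. We do not settle the conjecture for arbitrary finite groups.
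\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group and let $L$ be a faithful $\Z[G]$-lattice. A class $\alpha\in H^2(G,L)$ determines an extension
\begin{equation}\label{eq:ext}
0\to L\to \Gamma\to G\to 1 .
\end{equation}
The group $\Gamma$ is torsion free exactly when $\alpha$ is \emph{special}, that is, nonzero on every subgroup of $G$ of prime order. In that case $\Gamma$ is the fundamental group of a closed flat manifold with holonomy group $G$ and rational holonomy representation $L\otimes\Q$, and all closed flat manifolds arise in this way (see \cite{Cha}).

Auslander and Kuranishi showed that every finite group occurs as a holonomy group (see \cite{AK}). It is less clear which representations occur. Hiss and Szczepa\'nski proved that $L\otimes\Q$ is reducible whenever $G\neq1$ (see \cite{HS91}). On the other hand, the general constructions, which use relation modules or lattices induced from subgroups of prime order, repeat most irreducible constituents many times. Repetitions have a geometric meaning: by \cite{Sz96}, the group $\mathrm{Out}(\Gamma)$ is finite if and only if $L\otimes\Q$ is multiplicity free and its irreducible summands remain irreducible over $\R$. The holonomy groups for which this can happen were studied in \cite{HS95}.

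Szczepa\'nski conjectured that repetitions can always be avoided: \emph{every finite group has a faithful lattice $L$ with a special class such that $L\otimes\Q$ is multiplicity free} (see \cite{Sz06}). Our main result is the following.

\begin{theorem}\label{th:main}
Szczepa\'nski's conjecture holds for
\begin{enumerate}
\item the symmetric groups $S_n$ and the alternating groups $A_n$, for all $n$;
\item the groups $\GL_n(q)$, for all $n$ and all prime powers $q$;
\item the groups $\SL_n(q)$, provided that $n\geq5$ or $\gcd(n,q-1)=1$.
\end{enumerate}
\end{theorem}

In particular it holds for the simple groups $A_n$ and for the simple groups $\mathrm{PSL}_n(q)$ with $\gcd(n,q-1)=1$. The theorem is a partial result, and the general conjecture is left open. To our knowledge it was not known for these families as a whole.

The proof works one prime at a time, as in the work of Plesken on flat manifolds of minimal dimension \cite{Ple} and in \cite{HS91}. The use of Brauer trees at primes with cyclic Sylow subgroups also goes back to that work. What we add is a way of treating Sylow subgroups of arbitrarily large rank. In the groups of Theorem \ref{th:main}, an element of prime order acts nontrivially on an invariant subset or subspace whose size depends only on the prime and, for linear groups, on $q$. We detect it there, by a class for a smaller group of the same kind, and then induce. Pieri's rule shows that this induction creates no multiplicities.

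Section \ref{sec:local} contains the reduction to one prime and the induction step. Symmetric and alternating groups are treated in Section \ref{sec:sym}, together with the application to outer automorphism groups. Linear groups are treated in Section \ref{sec:lin}.

\section{Special classes and induction}\label{sec:local}
In this section $G$ is a finite group and $p$ is a prime. By the constituents of a $\Z_p[G]$-lattice $M$ we mean the irreducible constituents of $M\otimes\overline{\Q}_p$. We say that $M$ is \emph{multiplicity free} if each of them occurs once. We will often use the identification $H^2(G,\Z_p)=\Hom(G,\Q_p/\Z_p)$, which is compatible with restriction.

\begin{definition}
A $\Z_p[G]$-lattice $M$ is \emph{$p$-special} if some class in $H^2(G,M)$ is nonzero on every subgroup of $G$ of order $p$.
\end{definition}

A $p$-special lattice clearly remains $p$-special on restriction to a subgroup. The following local-global principle is standard.

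\begin{lemma}\label{lem:glue}
Let $V$ be a $\Q[G]$-module. Suppose that, for each prime $p$ dividing $|G|$, there is a $p$-special lattice $M_p$ such that $M_p\otimes\Q_p$ embeds in $V\otimes\Q_p$. Then $V$ contains a full $\Z[G]$-lattice with a special class.

In particular, Szczepa\'nski's conjecture holds for $G$ if $G$ has a multiplicity-free $p$-special lattice for each $p$ dividing $|G|$.
\end{lemma}
\begin{proof}
By Maschke's theorem, $M_p\otimes\Q_p$ has a complement in $V\otimes\Q_p$. Adding a lattice in this complement, we may assume that $M_p$ is a full lattice in $V\otimes\Q_p$. It is still $p$-special.

Take any full $\Z[G]$-lattice in $V$ and modify it at the primes dividing $|G|$. This gives a lattice $L$ with $L\otimes\Z_p=M_p$ for each of these primes. We have
\[
H^2(G,L)=\bigoplus_{p\mid |G|}H^2(G,M_p),
\]
compatibly with restriction, so the sum of the given local classes is special.

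For the last assertion, let $V$ be the direct sum of the irreducible $\Q[G]$-modules, each taken once. Then $V$ is faithful and multiplicity free. Every absolutely irreducible representation occurs in $V\otimes\overline{\Q}_p$, so $M\otimes\Q_p$ embeds in $V\otimes\Q_p$ for every multiplicity-free lattice $M$.
\end{proof}

Observe that the lattices chosen at different primes are allowed to have constituents in common.

\begin{lemma}\label{lem:ind}
Let $H\leq G$, let $M$ be a $\Z_p[H]$-lattice and let $\beta\in H^2(H,M)$. Let $\alpha\in H^2(G,\Ind_H^GM)$ correspond to $\beta$ under Shapiro's isomorphism. If a subgroup $C\leq G$ is conjugate to a subgroup of $H$ on which $\beta$ is nonzero, then $\alpha$ is nonzero on $C$.
\end{lemma}
\begin{proof}
Whether $\alpha$ vanishes on $C$ depends only on the conjugacy class of $C$, so we may assume $C\leq H$. Shapiro's isomorphism is restriction to $H$ followed by the $H$-equivariant projection $\Ind_H^GM\to M$. Hence $\beta|_C$ is the image of $\alpha|_C$.
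\end{proof}

Our other source of classes is an exact sequence of $\Z_p[G]$-lattices
\begin{equation}\label{eq:yoneda}
0\to M\to P_1\to P_0\to\Z_p\to0 ,
\end{equation}
which has a Yoneda class in $H^2(G,M)$. Suppose that $P_0$ and $P_1$ are projective over a subgroup $C$ of order $p$. Then the double connecting map
\[
\Z/p=\widehat H^0(C,\Z_p)\longrightarrow H^2(C,M)
\]
is an isomorphism. It sends $1$ to the restriction of the Yoneda class, up to sign, so this class is nonzero on $C$.

\begin{lemma}\label{lem:green}
Suppose that the Sylow $p$-subgroups of $G$ are cyclic and nontrivial. Then $G$ has a $p$-special lattice whose character is either an irreducible character in the principal $p$-block or the sum of the exceptional characters of that block. In particular this lattice is multiplicity free.
\end{lemma}
\begin{proof}
Take for \eqref{eq:yoneda} the beginning of a minimal projective resolution of $\Z_p$. By the above discussion, $M$ is $p$-special. Minimal resolutions are preserved by finite extensions of the coefficient ring. By Green's theorem \cite{Gre}, each syzygy of the trivial lattice affords the character attached to a vertex of the Brauer tree of the principal block. These are the characters in the statement.
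\end{proof}

\section{The symmetric and alternating cases}\label{sec:sym}
For a partition $\lambda$ of $n$, let $[\lambda]$ denote the corresponding absolutely irreducible rational representation of $S_n$. Pieri's rule states that, for a partition $\mu$ of $k\le n$,
\begin{equation}\label{eq:pieri}
\Ind_{S_k\times S_{n-k}}^{S_n}\bigl([\mu]\boxtimes 1\bigr)=\bigoplus_{\lambda}\,[\lambda],
\end{equation}
where $\lambda$ runs over the partitions of $n$ with $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$ (see \cite[Chapter I]{Mac}).

Let $N_k=\Z_p^k$ be the natural permutation lattice of $S_k$ and let $I_k\subset N_k$ be the kernel of the augmentation. Contraction with the augmentation gives an exact sequence
\begin{equation}\label{eq:koszul}
0\to\Lambda^2I_k\to\Lambda^2N_k\to N_k\to\Z_p\to0 .
\end{equation}
For $k\geq3$, the lattice $\Lambda^2I_k$ affords $[k-2,1,1]$.

\begin{proposition}\label{prop:sym}
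For every prime $p\leq n$, the group $S_n$ has a multiplicity-free $p$-special lattice. If $p=2$, its constituents $[\lambda]$ have at most two rows. If $p$ is odd, they have at most four rows and satisfy
\begin{equation}\label{eq:shape}
\lambda_1\geq p-2\geq\lambda_2,\qquad \lambda_3=1,\qquad\lambda_4\leq1 .
\end{equation}
\end{proposition}
\begin{proof}
We first find a $p$-special lattice $M$ for $S_p$. If $p=2$, take $M=\Z_2$ with the class of the sign character. If $p$ is odd, take $M=\Lambda^2I_p$. A $p$-cycle generates a group acting freely on points and on unordered pairs of points. So $N_p$ and $\Lambda^2N_p$ are free over this group, and the Yoneda class of \eqref{eq:koszul} is nonzero on it.

Now inflate $M$ and its class to $H=S_p\times S_{n-p}$. An element of order $p$ in $S_n$ has an orbit of length $p$. It is therefore conjugate to an element of $H$ whose first component is a $p$-cycle. By Lemma \ref{lem:ind}, $\Ind_H^{S_n}M$ is $p$-special. Its constituents are given by \eqref{eq:pieri}, with $\mu=(2)$ if $p=2$ and $\mu=(p-2,1,1)$ otherwise.
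\end{proof}

We now restrict to $A_n$. If $\lambda$ differs from its conjugate partition $\lambda'$, then $[\lambda]$ remains absolutely irreducible. If $\lambda=\lambda'$, it splits into two distinct constituents. The restrictions of two distinct representations $[\lambda]$ and $[\nu]$ share a constituent only if $\nu=\lambda'$.

\begin{proposition}\label{prop:alt}
For every prime $p$ dividing $|A_n|$, the group $A_n$ has a multiplicity-free $p$-special lattice. If $n\geq10$, this lattice can be chosen so that its constituents are restrictions of representations $[\lambda]$ with $\lambda\neq\lambda'$.
\end{proposition}
\begin{proof}
Consider the lattice of Proposition \ref{prop:sym}. Suppose that $[\lambda]$ and $[\lambda']$ both occur in it, where possibly $\lambda=\lambda'$. If $p=2$, then $\lambda$ has at most two rows and two columns, so $n\leq4$. If $p$ is odd, then $\lambda_1\leq4$. In that case \eqref{eq:shape} gives $p\leq5$ and $n\leq4+3+1+1=9$. This proves the proposition for $n\geq10$.

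For $n\leq9$ we consider the remaining cases in turn.

If $p=2$, only $n=4$ is left. The constituents are $[4]$, $[3,1]$ and $[2,2]$, and their sum restricts to $A_4$ without multiplicities.

If $p\geq5$, or if $p=3$ and $n\leq5$, the Sylow $p$-subgroups are cyclic and Lemma \ref{lem:green} applies.

If $p=3$ and $n\geq7$, the constituents are $[n-2,1,1]$ and $[n-3,1,1,1]$. They are not conjugate to each other, so their sum again restricts without multiplicities.

We are left with $G=A_6$ and $p=3$. We show that $K=\Lambda^2I_6$ is $3$-special. This suffices, since $K$ affords the absolutely irreducible restriction of $[4,1,1]$. There are two conjugacy classes of subgroups of order $3$, represented by
\[
C_1=\langle(345)\rangle\qquad\text{and}\qquad C_2=\langle(123)(456)\rangle .
\]
Let $\alpha_2\in H^2(G,K)$ be the Yoneda class of \eqref{eq:koszul}. It is nonzero on $C_2$, which acts freely on points and on unordered pairs. It is zero on $C_1$, because $C_1$ fixes a point and so $N_6\to\Z_3$ splits over $C_1$.

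Next, let $H\cong S_4$ be the stabiliser of $\{1,2\}$ in $G$. Then $\Lambda^2N_6=\Ind_H^G\Z_3^-$, where $H$ acts on $\Z_3^-$ by the sign of $S_4$. A generator of $H^2(S_3,\Z_3^-)=\Z/3$ is nonzero on $A_3$, so its inflation along $S_4\to S_3$ is nonzero on $C_1$. Lemma \ref{lem:ind} gives a class in $H^2(G,\Lambda^2N_6)$ which is nonzero on $C_1$.

This class lifts to $K$. Indeed, $H^1(G,\Z_3)=0$ and $H^2(G,N_6)=H^2(A_5,\Z_3)=0$, so that $H^2(G,I_6)=0$, and $\Lambda^2N_6/K\cong I_6$. A lift $\alpha_1\in H^2(G,K)$ is still nonzero on $C_1$. Both $\alpha_1$ and $\alpha_1+\alpha_2$ are then nonzero on $C_1$, and at least one of them is nonzero on $C_2$.
\end{proof}

Together with Lemma \ref{lem:glue}, these two propositions prove part (1) of Theorem \ref{th:main}. They also have the following consequence.

\begin{corollary}
Let $G=S_n$ with $n$ arbitrary, or $G=A_n$ with $n\geq10$. Then $G$ is the holonomy group of a closed flat manifold whose fundamental group has finite outer automorphism group.
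\end{corollary}
\begin{proof}
For $S_n$, let $V$ be the sum of all the $[\lambda]$. For $A_n$, let $V$ be the sum of the restrictions of the $[\lambda]$, taking one $\lambda$ from each pair $\{\lambda,\lambda'\}$ with $\lambda\neq\lambda'$. In both cases $V$ is faithful and is a sum of distinct absolutely irreducible rational representations. By Propositions \ref{prop:sym} and \ref{prop:alt}, it satisfies the hypothesis of Lemma \ref{lem:glue}. The resulting group $\Gamma$ in \eqref{eq:ext} has finite outer automorphism group by the criterion of \cite{Sz96} recalled in the Introduction.
\end{proof}

\section{The linear case}\label{sec:lin}
In this section $G=\GL_n(q)$ with $q=r^f$ and $r$ prime. For $k\leq n$, let $P_k\le G$ be the stabiliser of a fixed subspace of dimension $k$. Action on this subspace gives a surjection $P_k\to\GL_k(q)$. For a lattice or a character $M$ of $\GL_k(q)$, we set
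\[
R(M)=\Ind_{P_k}^G M,
\]
where $M$ is inflated along this surjection. Lemma \ref{lem:ind} then takes the following form.

\begin{lemma}\label{lem:par}
Suppose that every element of order $p$ in $G$ acts nontrivially on some invariant subspace of dimension $k$. If $M$ is a $p$-special lattice for $\GL_k(q)$, then $R(M)$ is a $p$-special lattice for $G$.
\end{lemma}

We recall the facts on characters that we need (see \cite{Zel} or \cite[Chapter IV]{Mac}). The irreducible characters of the groups $\GL_k(q)$ are labelled by functions $\rho\mapsto\lambda(\rho)$ from cuspidal characters to partitions. Parabolic induction corresponds to multiplication of Schur functions, separately for each $\rho$. The \emph{cuspidal support} of a character is the multiset in which $\rho$ occurs $|\lambda(\rho)|$ times.

Write $\mathbf1$ for the trivial character of $\GL_1(q)$. The unipotent characters are those whose support consists only of copies of $\mathbf 1$. For an irreducible character $\chi$ of $\GL_k(q)$, Pieri's rule gives the following.
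\begin{itemize}
\item[(a)] $R(\chi)$ is multiplicity free. The support of each of its constituents is that of $\chi$ together with $n-k$ copies of $\mathbf1$.
\item[(b)] If $\mathbf1$ is not in the support of $\chi$, then $R(\chi)$ is irreducible and determines $\chi$.
\end{itemize}

We begin with the primes other than $r$.

\begin{proposition}\label{prop:cross}
For every prime $p\neq r$ dividing $|G|$, the group $G$ has a multiplicity-free $p$-special lattice.
\end{proposition}
\begin{proof}
Let $e$ be the order of $q$ modulo $p$. An element of order $p$ is semisimple, and its nontrivial irreducible summands have dimension $e$. So Lemma \ref{lem:par} applies with $k=e$.

If $e=1$, let $M=\Z_p$, with the class of a homomorphism $\F_q^\times\to\Q_p/\Z_p$ which is injective on the subgroup of order $p$. Then $R(M)$ is multiplicity free by (a).

If $e\geq2$, the Sylow $p$-subgroups of $\GL_e(q)$ are cyclic, as they lie in copies of $\F_{q^e}^\times$. Let $M$ be the lattice of Lemma \ref{lem:green}. By \cite{FS}, the principal $p$-block of $\GL_e(q)$ has the following description. Its non-exceptional characters are unipotent. Its exceptional characters are the cuspidal characters attached to the nontrivial characters of $\F_{q^e}^\times$ of $p$-power order. If $M$ has a single constituent, then $R(M)$ is multiplicity free by (a). Otherwise $M$ affords a sum of distinct cuspidal characters of $\GL_e(q)$, and $R(M)$ is multiplicity free by (b).
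\end{proof}

In the defining characteristic we reduce to $\GL_2(q)$ and use Witt vectors.

\begin{proposition}\label{prop:def}
If $n\geq2$, the group $G$ has a multiplicity-free $r$-special lattice.
\end{proposition}
\begin{proof}
An element $g$ of order $r$ is unipotent. So there is a vector $v$ with $(g-1)v\neq0$ and $(g-1)^2v=0$, and $g$ acts nontrivially on the plane spanned by $v$ and $gv$. By Lemma \ref{lem:par}, it is enough to find an $r$-special lattice $M$ for $\GL_2(q)$ such that $R(M)$ is multiplicity free.

Assume first that $q\neq2,4$. Let $B=\F_q\rtimes T$ be the group of upper triangular matrices, where $\mathrm{diag}(a,d)\in T$ acts on $\F_q$ as multiplication by $a/d$. Let $W$ be the ring of Witt vectors of $\F_q$, with $T$ acting through the Teichm\"uller lift of $a/d$. Reduction modulo $r$ gives an extension
\[
0\to rW\to W\rtimes T\to B\to1,
\]
and hence a class in $H^2(B,rW)$. The preimage of $\F_q$ in this extension is $W$, which is torsion free. The class is therefore nonzero on every subgroup of order $r$ of $\F_q$. Since $\F_q$ is a Sylow $r$-subgroup of $\GL_2(q)$, Lemma \ref{lem:ind} shows that
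\[
M=\Ind_B^{\GL_2(q)}(rW)
\]
is $r$-special.

Let $\theta$ be the Teichm\"uller character of $\F_q^\times$, and let $\pi(\psi,\psi')$ denote the character of $\GL_2(q)$ induced from the character $(a,d)\mapsto\psi(a)\psi'(d)$ of $B$. As a $\Z_r$-lattice, $M$ affords
\begin{equation}\label{eq:ps}
\sum_{i=0}^{f-1}\pi\bigl(\theta^{r^i},\theta^{-r^i}\bigr).
\end{equation}
Suppose that $q\geq5$. Then $r^i+r^j\not\equiv0\pmod{q-1}$ for $0\leq i,j<f$. Indeed, for $r$ odd we have $0<r^i+r^j\leq2q/r<q-1$. For $r=2$ we have $0<2^i+2^j\leq q$, and $q-1$ has at least three nonzero binary digits. It follows that the $2f$ characters $\theta^{\pm r^i}$ are distinct and nontrivial. So the terms of \eqref{eq:ps} are distinct irreducible characters, none of which has $\mathbf1$ in its support.

If $q=3$, then \eqref{eq:ps} is $\pi(\theta,\theta)$ with $\theta\neq\mathbf1$. This is a sum of two distinct irreducible characters, and again neither has $\mathbf1$ in its support. In both cases $R(M)$ is multiplicity free by (b).

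If $q=2$, take $M=\Z_2$ with the class of the sign character of $\GL_2(2)\cong S_3$, and apply (a).

If $q=4$, we use the quotient $\mathrm{PGL}_2(4)\cong A_5$, whose kernel has order $3$. All involutions of $A_5$ are conjugate into a dihedral subgroup $D$ of order $10$, and the quadratic character of $D$ is nontrivial on its involutions. So $M=\Z_2[A_5/D]$ is $2$-special by Lemma \ref{lem:ind}. Its constituents are the trivial character and the irreducible character $\pi(\theta,\theta^{-1})$ of degree $5$. They have different supports, so $R(M)$ is multiplicity free by (a).
\end{proof}

Part (2) of Theorem \ref{th:main} follows from Propositions \ref{prop:cross} and \ref{prop:def} and Lemma \ref{lem:glue}. Part (3) follows in the same way from the next result.

\begin{proposition}
Suppose that $n\geq5$ or $\gcd(n,q-1)=1$. Then the lattices constructed in Propositions \ref{prop:cross} and \ref{prop:def} remain multiplicity free on restriction to $\SL_n(q)$.
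\end{proposition}
\begin{proof}
Suppose first that $\gcd(n,q-1)=1$, so that $G=\SL_n(q)\times\F_q^\times$. It is enough to show that the scalar matrices act trivially on each lattice. This is clear from the construction, except in the case $e\geq2$ of Proposition \ref{prop:cross}. There the centre of $\GL_e(q)$ has order prime to $p$, so it acts trivially on every lattice in the principal block.

Suppose now that $n\geq5$. The quotient $G/\SL_n(q)$ is cyclic. By Clifford theory, each irreducible character of $G$ restricts without multiplicities. Moreover, two irreducible characters $\chi$ and $\chi'$ have a common constituent on $\SL_n(q)$ only if
\[
\chi'=\chi\otimes(\eta\circ\det)
\]
for some character $\eta$ of $\F_q^\times$. We show that $\eta=\mathbf1$ whenever $\chi$ and $\chi'$ are constituents of one of our lattices. Twisting by $\eta\circ\det$ twists every member of the cuspidal support, and in particular it sends $\mathbf1$ to $\eta$.

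In Proposition \ref{prop:def}, the supports of $\chi$ and $\chi'$ contain $\mathbf1$ at least $n-2\geq3$ times and any other character at most twice. Hence $\eta=\mathbf1$.

In Proposition \ref{prop:cross}, no character of $\GL_1(q)$ other than $\mathbf1$ occurs in the supports. So $\eta=\mathbf1$ if $\mathbf1$ occurs in the support of $\chi$. If it does not, then $n=e$, and $\chi$ and $\chi'$ are cuspidal characters attached to characters of $\F_{q^e}^\times$ of $p$-power order. Twisting multiplies such a character by the composite of $\eta$ with the norm. The order of this composite equals that of $\eta$, which divides $q-1$ and is therefore prime to $p$. Hence $\eta=\mathbf1$ in this case too.
\end{proof}

\begin{remark}
The argument depends on every element of prime order acting nontrivially on a small subspace whose stabiliser is parabolic. In symplectic, orthogonal and unitary groups, an element of prime order may preserve no nonzero isotropic subspace. In $\mathrm{PSL}_n(q)$, at a prime dividing $\gcd(n,q-1)$, an element of prime order need not lift to an element of the same order. We have not treated these cases.
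\end{remark}

\begin{thebibliography}{HS95}
\bibitem[AK57]{AK} L. Auslander and M. Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. 65 (1957).
\bibitem[Cha86]{Cha} L. S. Charlap, \emph{Bieberbach groups and flat manifolds}, Springer, 1986.
\bibitem[FS84]{FS} P. Fong and B. Srinivasan, \emph{Brauer trees in $\GL(n,q)$}, Math. Z. 187 (1984).
\bibitem[Gre74]{Gre} J. A. Green, \emph{Walking around the Brauer tree}, J. Austral. Math. Soc. 17 (1974).
\bibitem[HS91]{HS91} G. Hiss and A. Szczepa\'nski, \emph{On torsion free crystallographic groups}, J. Pure Appl. Algebra 74 (1991).
\bibitem[HS95]{HS95} G. Hiss and A. Szczepa\'nski, \emph{Holonomy groups of Bieberbach groups with finite outer automorphism groups}, Arch. Math. 65 (1995).
\bibitem[Mac95]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[Ple89]{Ple} W. Plesken, \emph{Minimal dimensions for flat manifolds with prescribed holonomy}, Math. Ann. 284 (1989).
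\bibitem[Szc96]{Sz96} A. Szczepa\'nski, \emph{Outer automorphism groups of Bieberbach groups}, Bull. Belg. Math. Soc. Simon Stevin 3 (1996).
\bibitem[Szc06]{Sz06} A. Szczepa\'nski, \emph{Problems on Bieberbach groups and flat manifolds}, Geom. Dedicata 120 (2006).
\bibitem[Zel81]{Zel} A. V. Zelevinsky, \emph{Representations of finite classical groups: a Hopf algebra approach}, Lecture Notes in Math. 869, Springer, 1981.
\end{thebibliography}
\end{document}
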